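\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fri}{\mathfrak i}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frsu}{\mathfrak{su}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Isom}{Isom}
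\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Strong G$_2$-structures with large symmetry group]{Strong G$_{\mathbf 2}$-structures with torsion of cohomogeneity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuous symmetries of strong G$_2$-structures with torsion. We show that a compact $7$-manifold with such a structure is finitely covered by $T^7$, $S^3\times T^4$, $S^3\times S^3\times S^1$ or $S^3\times S^2\times T^2$ whenever the metric has cohomogeneity at most one or the automorphism group has dimension at least $6$, and that the characteristic connection is flat when this dimension is at least $7$. All these thresholds are optimal. The proof rests on a description of the isometry group which holds in every cohomogeneity. Finally, we classify homogeneous strong G$_2$-structures with torsion without assuming compactness.
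\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected $7$-manifold with a $\G_2$-structure $\f$ and associated metric $g$. By \cite[Thm.~4.7]{FI}, there is a metric connection $\nabla$ with totally skew-symmetric torsion $T$ and $\nabla\f=0$ precisely when $d\star\f=\theta\W\star\f$ for some $1$-form $\theta$, the \emph{Lee form}. This connection is unique, and it is known as the \emph{characteristic connection}. If, in addition, $dT=0$, then $\f$ is a \emph{strong $\G_2T$-structure}. These structures are the seven-dimensional counterpart of Bismut Hermitian-Einstein (BHE) metrics, namely pluriclosed metrics with vanishing Bismut Ricci form, and they give rise to steady generalized Ricci solitons \cite{IS,KS}. We refer to \cite{FF2} for a survey.

\smallskip

Fino, Mart\'in-Merch\'an and Raffero \cite[Thm.~1.1]{FMR} proved that a compact homogeneous space with an invariant non-parallel strong $\G_2T$-structure is diffeomorphic, up to a covering, to $S^3\times T^4$ or to $S^3\times S^3\times S^1$. Their proof examines one by one the compact homogeneous spaces with invariant $\G_2$-structures. Since then, the structures with parallel torsion have been described in \cite{MS}, topological constraints in the compact case have been obtained in \cite{Str2}, and non-compact examples of cohomogeneity one have been constructed in \cite{FF,FF2}. In dimension six, non-flat BHE metrics on $S^3\times S^3$ and $S^1\times S^2\times S^3$ were found in \cite{ALL}. Moreover, Podest\`a and Raffero \cite{PR} showed that a compact non-K\"ahler, non-Bismut-flat BHE threefold of cohomogeneity one has automorphism algebra $\frsu(2)\oplus\R^2$ or $\frsu(2)\oplus\R^3$, and they classified those of the second type.

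\smallskip

In this paper, we extend the theorem of \cite{FMR} to the largest range of symmetry in which a finite list exists. We denote by $\coh(M)$ the codimension of a principal orbit of the isometry group of the \emph{universal cover} of $(M,g)$. Thus $\coh(M)\le1$ if some group acts isometrically on $M$ with cohomogeneity at most one, whether or not it preserves $\f$.

\begin{theorem}\label{Main}
Let $\f$ be a strong $\G_2T$-structure on a compact, connected $7$-manifold $M$.
\begin{enumerate}[$(1)$]
\item If $\coh(M)=0$, or $\dim\Aut(M,\f)\ge7$, or $\dim\Isom(M,g)\ge8$, then $\nabla$ is flat, and a finite cover of $M$ is diffeomorphic to $T^7$, $S^3\times T^4$ or $S^3\times S^3\times S^1$.
\item If $\coh(M)\le1$, or $\dim\Aut(M,\f)\ge6$, or $\dim\Isom(M,g)\ge7$, then a finite cover of $M$ is diffeomorphic to one of
\[
T^7,\qquad S^3\times T^4,\qquad S^3\times S^3\times S^1,\qquad S^3\times S^2\times T^2.
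\]
\item None of these six thresholds can be improved. Indeed, the triple
\[
\bigl(\coh(M),\ \dim\Aut(M,\f),\ \dim\Isom(M,g)\bigr)
\]
equals $(1,6,7)$ for a structure with non-flat $\nabla$ on $S^3\times S^2\times T^2$, and it equals $(2,5,6)$ for structures on infinitely many pairwise non-diffeomorphic simply connected manifolds.
\end{enumerate}
\end{theorem}

The structure on $S^3\times S^2\times T^2$ can be chosen to solve the \emph{twisted $\G_2$ equation} of \cite{FMR}, which consists of the further conditions $d\f\W\f=0$ and $d\theta=0$. We also show that the non-flat structures with $\coh(M)=1$ are locally products of a line and a compact BHE threefold (Corollary \ref{CorBHE}). We do not list the metrics in this case.

Our approach does not use any classification of group actions. It is based on the next result, where no assumption on the cohomogeneity is made.

\begin{theorem}\label{ThmIsom}
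Let $\f$ be a strong $\G_2T$-structure on a compact, connected $7$-manifold $M$, and assume that $\nabla$ is not flat. Then, either the universal cover of $M$ is isometric to the product of a round $3$-sphere and a Ricci-flat $K3$ surface, or the Lie algebra of $\Isom(M,g)$ is isomorphic to $\R^r$ or to $\frsu(2)\oplus\R^r$, with $\frsu(2)$ acting locally freely.
\end{theorem}

Compactness is needed in Theorem \ref{Main}, as the complete $\SU(2)^3$-invariant example on $\R\times S^3\times S^3$ of \cite{FF2} has non-flat characteristic connection. In the homogeneous case, however, it can be removed.

\begin{theorem}\label{ThmHom}
Let $\f$ be a strong $\G_2T$-structure on a connected, not necessarily compact, $7$-manifold $M$, and assume that $\Aut(M,\f)$ acts transitively. Then $\nabla$ is flat. The universal cover of $M$ is one of the groups $\R^7$, $\SU(2)\times\R^4$, $\SU(2)^2\times\R$ with a bi-invariant metric, and $\f$ lifts to a left-invariant form.
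\end{theorem}

Conversely, every left-invariant $\G_2$-structure inducing a bi-invariant metric is a strong $\G_2T$-structure, since it is parallel for a flat Cartan--Schouten connection.

\smallskip

In Section \ref{SecPrel}, we collect the known facts that we need. In Section \ref{SecKilling}, we show that the semisimple part of the isometry algebra is generated by vector fields which are parallel for one of the two connections with torsion $\pm T$. In the non-flat case, this leaves at most two copies of $\frsu(2)$. The case where both are present is the core of the paper, and it is settled in Section \ref{SecTwo}. Parts (1) and (2) of Theorem \ref{Main} are proved in Section \ref{SecCoh}, and Theorem \ref{ThmHom} in Section \ref{SecHom}. Finally, in Section \ref{SecEx} we prove part (3), using the two-sided torus quotients familiar from gauged Wess--Zumino--Witten models \cite{Wit,BCG}.

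\section{Preliminaries}\label{SecPrel}

We identify vectors and $1$-forms via $g$, and we write $g(T(X,Y),Z)=T(X,Y,Z)$ and $T^2(X,Y)=2\la\iota_XT,\iota_YT\ra$. Here, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the usual inner product and norm on forms, while $\|\cdot\|$ is the tensor norm. The Levi-Civita connection is $D$, and $\Delta=\dv\circ\,\mathrm{grad}$.

For any $3$-form $T$, the connections $\nabla^\pm=D\pm\frac12T$ satisfy
\begin{align}
\nabla^+_XY-\nabla^-_YX&=[X,Y],\label{bracket}\\
R^+(X,Y,Z,U)-R^-(Z,U,X,Y)&=\tfrac12\,dT(X,Y,Z,U).\label{pair}
\end{align}
Let $\frp_\pm$ be the space of $\nabla^\pm$-parallel vector fields. A vector field $X$ belongs to $\frp_\pm$ if and only if it is Killing and $dX=\pm\iota_XT$. By \eqref{bracket}, on all tensors we have
\begin{equation}\label{Lie}
\cL_X=\nabla^\mp_X,\qquad X\in\frp_\pm .
\end{equation}
In particular, $[\frp_+,\frp_-]=0$.

From now on, $\f$ is a strong $\G_2T$-structure and $\nabla=\nabla^+$. By \eqref{pair}, $\nabla^+$ is flat if and only if $\nabla^-$ is. As $M$ is oriented, six independent parallel vector fields determine a seventh one. Moreover, $\frp_+$ is closed under the cross product, and subalgebras of the octonions have dimension $1$, $2$, $4$ or $8$. Therefore,
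\begin{equation}\label{dims}
\dim\frp_+\in\{0,1,3\}\quad\mbox{and}\quad\dim\frp_-\le5,\qquad\mbox{if $\nabla$ is not flat.}
\end{equation}
The flat case is classical, cf.~\cite{AF}.

\begin{lemma}\label{LemFlat}
If $M$ is complete and simply connected and $\nabla$ is flat, then $M$ is one of the groups $\R^7$, $\SU(2)\times\R^4$, $\SU(2)^2\times\R$ with a bi-invariant metric, and $\f$ is left-invariant.
\end{lemma}
\begin{proof}
Every $X\in\frp_+$ preserves $g$ and $T$, as $\cL_XT=d\iota_XT=0$, and thus it preserves $\nabla$. Hence $\frp_+$ is a Lie algebra of complete vector fields trivializing $TM$, and $M$ is a Lie group whose left-invariant tensors are the parallel ones. The metric is bi-invariant since left-invariant vector fields are Killing.
\end{proof}

The Lee form is $\theta=-\star(T\W\f)$, see \cite[Sect.~3]{FMR}. Ivanov and Stanchev \cite[Sect.~7]{IS} proved that $\Ric^\nabla+\nabla\theta=0$, that is,
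\begin{equation}\label{soliton}
\Ric-\tfrac14T^2+\tfrac12\cL_\theta g=0,\qquad \delta T+\iota_\theta T=d\theta .
\end{equation}
If $M$ is compact, there is also a function $f$ such that
\begin{equation}\label{gradient}
\begin{gathered}
\Ric+D^2f=\tfrac14T^2,\qquad \delta_fT=0,\qquad \theta-df\in\frp_+,\\
\Delta f-|df|^2+|T|^2\ \mbox{ is constant},
\end{gathered}
\end{equation}
where $\delta_f=\delta+\iota_{df}$ is the adjoint of $d$ for the measure $e^{-f}dV_g$, see \cite[Sect.~7]{IS}, \cite[Prop.~4.33 and Ch.~6]{GFS} and \cite[Sect.~2]{KS}. In particular, $T$ is exact only if it vanishes.

Since $\Ric+D^2f\ge0$, the weighted version of the Cheeger--Gromoll theorem applies \cite[Sect.~6]{WW}. The universal cover of the compact manifold $M$ is isometric to $N\times\R^k$, with $N$ compact and simply connected and $f$ constant along $\R^k$, and a finite cover of $M$ is diffeomorphic to $N\times T^k$.

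\begin{lemma}\label{LemRed}
The form $T$ is pulled back from $N$, and $\f$ descends to the Riemannian product $N\times T^k$. The Lie algebras of $\Isom(M,g)$ and $\Aut(M,\f)$ embed into the corresponding Lie algebras of $N\times T^k$, and $\coh(M)$ is the cohomogeneity of $\Isom(N)$ on $N$.
\end{lemma}
\begin{proof}
For $X\in\R^k$, the first equation in \eqref{gradient} gives $\iota_XT=0$. Thus $X\in\frp_+\cap\frp_-$, and $X$ preserves $\f$ by \eqref{Lie}. As $N$ is compact, $\Isom(N\times\R^k)=\Isom(N)\times\Isom(\R^k)$. The lift of a Killing field of $M$ is bounded, so its component along $\R^k$ is a translation, and it descends to $N\times T^k$.
\end{proof}

Accordingly, in Sections \ref{SecKilling}--\ref{SecCoh} we assume that $M=N\times T^k$. We denote by $\fri$ its Lie algebra of Killing fields, and we let $\frs=[\fri,\fri]$. For Theorem \ref{ThmIsom}, notice that if the semisimple part of $\fri$ is zero or a locally free $\frsu(2)$, the same holds for the isometry algebra of the original manifold.

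\section{Killing vector fields}\label{SecKilling}

\begin{lemma}\label{LemPres}
Every Killing field $X$ preserves $f$ and $T$.
\end{lemma}
\begin{proof}
The trace of the first equation in \eqref{gradient} is $\Scal+\Delta f=\frac32|T|^2$. Hence $5\Delta f-3|df|^2+2\Scal$ is constant, and $u=X(f)$ solves $5\Delta u-6\la df,du\ra=0$. By the maximum principle, $u$ is constant, and it vanishes at the critical points of $f$. Now, $\cL_XT=d\iota_XT$ is exact and $\delta_f$-closed, so it is zero.
\end{proof}

The next result is a geometric form of a principle of two-dimensional conformal field theory, according to which a conserved current splits into a holomorphic and an antiholomorphic part, cf.~\cite{Aff}.

\begin{proposition}\label{PropSplit}
If $X$ is a Killing field and $\iota_XT$ is exact, then $X\in\frp_++\frp_-$.
\end{proposition}
\begin{proof}
All integrals are taken with respect to $e^{-f}dV_g$. By Hodge theory, $\iota_XT=d\alpha$ with $\delta_f\alpha=0$. Moreover, $\delta_fX=0$ by Lemma \ref{LemPres}. For $1$-forms $\beta,\gamma$, let
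\[
b(\beta,\gamma)=\int\la d\beta,\iota_\gamma T\ra=\int\la\gamma\W d\beta,T\ra .
\]
Since $\int\la d(\beta\W\gamma),T\ra=0$, the form $b$ is symmetric. If $\delta_f\beta=0$, the weighted Bochner formula and \eqref{gradient} give $\int\|D\beta\|^2=\int(|d\beta|^2-\frac12|\iota_\beta T|^2)$. As $\nabla^\pm\beta=D\beta\mp\frac12\iota_\beta T$, we get
\begin{equation}\label{Bochner}
\int\|\nabla^\pm\beta\|^2=\int|d\beta|^2\mp b(\beta,\beta).
\end{equation}
The Killing field $X$ commutes with the gradient of $f$, so $\delta_fdX=2(\Ric+D^2f)(X,\cdot)=\frac12T^2(X,\cdot)$. Consequently, for every $\gamma$,
\[
\int\la dX,d\gamma\ra=\int\la\iota_XT,\iota_\gamma T\ra=b(\alpha,\gamma),\qquad
\int\la d\alpha,d\gamma\ra=b(\gamma,X)=b(X,\gamma).
\]
Thus $\beta=X\pm\alpha$ satisfies $\int|d\beta|^2=\pm b(\beta,\beta)$, and $X\pm\alpha\in\frp_\pm$ by \eqref{Bochner}.
\end{proof}

\begin{corollary}\label{CorSS}
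We have $\frs=\frs_+\oplus\frs_-$, where $\frs_\pm=[\frp_\pm,\frp_\pm]$. If $\nabla$ is not flat, each summand is either zero or a copy of $\frsu(2)$ acting locally freely.
\end{corollary}
\begin{proof}
By Lemma \ref{LemPres}, $\frp_\pm$ are ideals of the compact Lie algebra $\fri$, and $\iota_{[X,Y]}T=\cL_X\iota_YT=d\iota_X\iota_YT$ for $X,Y\in\fri$. Hence $\frs\subset\frp_++\frp_-$. As $\frs=[\frs,\frs]$ and $[\frp_+,\frp_-]=0$, it is the direct sum of the semisimple ideals $\frs_\pm$. The last claim follows from \eqref{dims}, since a non-zero parallel vector field has no zeros.
\end{proof}

\section{Two commuting actions of $\SU(2)$}\label{SecTwo}

By Corollary \ref{CorSS}, Theorem \ref{ThmIsom} is a consequence of the following.

\begin{proposition}\label{PropTwo}
If $\nabla$ is not flat and both $\frs_+$ and $\frs_-$ are non-zero, then $M$ is the Riemannian product of a round $3$-sphere and a Ricci-flat $K3$ surface. Moreover, $\dim\Isom(M,g)=6$ and $\dim\Aut(M,\f)=3$.
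\end{proposition}

\subsection{Three parallel vector fields}\label{SubThree}
For the moment, we only assume that $\dim\frp_+=3$. A similar setting is considered in \cite{BFGV} for strong HKT $8$-manifolds. The metric induces an ad-invariant inner product on $\frp_+$, so there are an orthonormal basis $v_1,v_2,v_3$ and $\kappa\ge0$ such that $[v_1,v_2]=\kappa v_3$, and cyclically. These fields span an associative distribution $\cV$, which we call vertical, and we let $\cH=\cV^\perp$. Then
\[
\f=\pm v^{123}+\sum_av^a\W\phi_a,
\]
where the $\phi_a$ form a parallel frame of $\Lambda^2_+\cH$, for a suitable orientation of $\cH$. We denote their real span by $\Pi$. This is the space of all parallel sections of $\Lambda^2_+\cH$. Since $T(v_a,v_b)=-[v_a,v_b]$ is vertical, there are horizontal forms $F_a$ and $H$ such that
\begin{equation}\label{Tdec}
T=-\kappa\,v^{123}+\sum_av^a\W F_a+H,\qquad dv^1=-\kappa\,v^{23}+F_1\ \mbox{ (and cyclically)}.
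\end{equation}
The horizontal part of $\theta=-\star(T\W\f)$ is $\pm\star_\cH H$. As $df$ is horizontal and $\theta-df$ is vertical, we have
\begin{equation}\label{Hdf}
H=\pm\star_\cH df .
\end{equation}
For $v\in\frp_+$, we have $[v,Y]=\nabla_vY-T(v,Y)$. Hence, for $\omega\in\Pi$,
\begin{equation}\label{Lv}
(\cL_v\omega)(Y,Z)=\omega(T(v,Y),Z)+\omega(Y,T(v,Z)).
\end{equation}
In other words, $\cL_{v_a}$ acts on $\Pi$ as $F_a\in\mathfrak{so}(\cH)$ does, up to sign. This action determines the self-dual part $F_a^+$. As $\cL_{v_a}$ preserves $\Pi$, we deduce that $F_a^+\in\Pi$. The resulting linear map $\frp_+\to\Pi$, $v_a\mapsto F_a^+$, is $\frp_+$-equivariant.

\smallskip

We now assume the hypotheses of Proposition \ref{PropTwo}. By \eqref{dims}, $\frp_+=\frs_+$. Thus $\kappa>0$ and $k=0$, so that $M$ is simply connected. By Schur's lemma, the map $\frp_+\to\Pi$ is either zero or a homothety.

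Suppose that it is zero. By Stokes' theorem and \eqref{Tdec},
\[
0=\int_MT\W d(v^{123})=\sum_a\int_Mv^{123}\W F_a\W F_a,
\]
so the anti-self-dual forms $F_a$ vanish. Then $D$ preserves $\cV$ and $\cH$, and $M=S^3\times Y^4$ by de Rham's theorem. The form $H$ is closed, so $f$ is harmonic on $Y$ by \eqref{Hdf}, and $H=0$. The $\phi_a$ now define a hyperk\"ahler structure on the compact, simply connected manifold $Y$, which is therefore a $K3$ surface. The isometry algebra is $\frs_+\oplus\frs_-$. The second summand preserves $\f$ by \eqref{Lie}, while no non-zero element of the first one does, as it rotates the $v^a$ and fixes the $\phi_a$. This is the conclusion of Proposition \ref{PropTwo}.

It remains to exclude that the map is a homothety. In that case $F_a^+=\frac\lambda2\omega_a$, where $\lambda\ne0$ is constant, $\omega_a=g(J_a\cdot,\cdot)$ and $J_1,J_2,J_3=J_1J_2$ are anticommuting parallel complex structures on $\cH$. By equivariance $\cL_{v_1}\omega_2=\kappa\omega_3$, while \eqref{Lv} gives $\cL_{v_1}\omega_2=-\lambda\omega_3$. Therefore
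\begin{equation}\label{Fplus}
F_a^+=-\tfrac\kappa2\,\omega_a .
\end{equation}

Consider the action of $\G=\SU(2)\times\SU(2)$ generated by $\frs_+\oplus\frs_-$. An isotropy algebra projects injectively into both summands, so it has dimension $0$, $1$ or $3$. The principal orbits then have dimension $6$, $5$ or $3$. In the last case, the normal space to a principal orbit is $\cH$, and the isotropy algebra acts trivially on it. This is impossible, because $\frs_-$ acts trivially on $\Pi$ by \eqref{Lie}, whereas $\frs_+$ acts faithfully. We now rule out the other two cases.

\subsection{Principal orbits of dimension five}
Let $Y^4$ be a local leaf space of $\cV$ with the quotient metric, and let $\widehat\nabla$ be the metric connection on $Y$ with torsion $H$. For basic horizontal vector fields $X,Z$, we have that $\nabla_XZ$ is the lift of $\widehat\nabla_XZ$, that $\nabla_{v_a}Z=T(v_a,Z)$, and that the vertical part of $[X,Z]$ is $-\sum_aF_a(X,Z)v_a$. Hence, on horizontal vectors,
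\[
R^\nabla=\widehat R+\sum_aF_a\otimes F_a .
\]
The left-hand side takes values in $\Lambda^2_-\cH$, since it annihilates $\Pi$. By \eqref{Fplus}, the $\Lambda^2_+\otimes\Lambda^2_+$ block of $\widehat R$ is a multiple of the identity. The difference between $\widehat R$ and the Riemannian curvature of $Y$ is obtained from the $2$-tensors $D(\star_\cH H)$ and $\star_\cH H\otimes\star_\cH H$ by $\SO(4)$-equivariant linear maps, so it has no component in $S^2_0\Lambda^2_+$. Thus the self-dual Weyl tensor of $Y$ vanishes.

The algebra $\frs_-$ acts isometrically on $Y$. Near the image of a principal point its orbits are surfaces, and the isotropy algebra rotates the tangent plane to the orbit and fixes the normal plane. There, the metric is locally a warped product of a surface and a round $2$-sphere, so every point is fixed by a local isometry reversing the orientation. It follows that the whole Weyl tensor vanishes at these points, and then everywhere by density.

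Since $M$ is simply connected, Liouville's theorem allows us to glue the local conformal charts of the leaf spaces into a submersion $\Psi:M\to S^4$ such that $\ker d\Psi=\cV$ and $d\Psi|_\cH$ is conformal. This is a fibre bundle with connected fibres. The fibres are $\SU(2)$-orbits, hence real homology $3$-spheres. The trivial bundle $\Lambda^2_+\cH$ is the pull-back of one of the bundles $\Lambda^2_\pm S^4$, whose first Pontryagin classes are non-zero. Therefore $\Psi^*$ vanishes on $H^4(S^4;\R)$, and the Gysin sequence gives $H^3(M;\R)=0$. This is a contradiction, as $T\neq0$ is not exact.

\subsection{Principal orbits of dimension six}
As $M$ is simply connected, the orbit space is an interval whose endpoints correspond to singular orbits \cite[Lemma 1.6]{GWZ}. Let $\sigma:[0,\ell]\to M$ be a shortest unit speed geodesic between them, and put $n=\sigma'$ and $e_a=J_an$. The frame $(n,e_a,v_a)$ is orthonormal and $\nabla$-parallel along $\sigma$, and $\omega_a=n\W e^a+e^{bc}$. Here and below, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ whenever the three indices occur together. We choose an orthonormal basis $w_1,w_2,w_3$ of $\frs_-$, so that $[w_a,w_b]=\mu w_c$ for some $\mu\ne0$.

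\begin{lemma}\label{LemODE}
For suitable choices of the two bases and of the direction of $\sigma$, we have $\mu>0$ and
\[
w_a=\cos\psi_a\,v_a+\sin\psi_a\,e_a
\]
along $\sigma$, where the functions $\psi_a$ are smooth on $[0,\ell]$, map $(0,\ell)$ into $(0,\pi)$, and satisfy
\begin{equation}\label{ODE}
\sin\psi_b\,\sin\psi_c\ \psi_a'=\mu\cos\psi_a+\kappa\cos(\psi_b-\psi_c).
\end{equation}
If two of them agree at a point of $(0,\ell)$, then they agree identically.
\end{lemma}
\begin{proof}
Define $3\times3$ matrices along $\sigma$ by
\[
w_j=\sum_i(C_{ij}v_i+S_{ij}e_i),\qquad E_{ij}=F_i(n,e_j),\qquad B_{ia}=F_i(e_b,e_c).
\]
Then $C^tC+S^tS=I$, the matrix $S$ is invertible on $(0,\ell)$, and $E+B=-\kappa I$ by \eqref{Fplus}. Since $f$ is $\G$-invariant, $\iota_nH=0$ by \eqref{Hdf}. As the $w_j$ are $\nabla^-$-parallel, we have $\nabla_nw_j=T(n,w_j)$, which reads
\begin{equation}\label{CS}
C'=ES,\qquad S'=-E^tC .
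\end{equation}
For the same reason, $T(w_a,w_b)=[w_a,w_b]=\mu w_c$. Pairing this identity with the $v_i$ and with $n$, we obtain
\[
-\kappa\cof C+B\cof S=\mu C,\qquad C^tES=(C^tES)^t,
\]
where $\cof$ denotes the cofactor matrix. On $(0,\ell)$, the first equation gives $B=(\mu C+\kappa\cof C)S^t/\det S$. Hence
\[
C^tBS=\frac{(\mu\,C^tC+\kappa\det C\cdot I)(I-C^tC)}{\det S}
\]
is symmetric, and so is $-\kappa C^tS=C^t(E+B)S$. It follows that $P=CS^{-1}$ is symmetric, $SS^t=(I+P^2)^{-1}$, and
\begin{equation}\label{Eform}
E=-\kappa I-\frac{\mu}{\det S}\,P(I+P^2)^{-1}-\kappa\cof P .
\end{equation}
In particular, $E$ is symmetric and commutes with $P$, so \eqref{CS} yields $P'=(I+P^2)E$. By \eqref{Eform} and the Cayley--Hamilton theorem, this has the form $P'=p_t(P)$, where $p_t$ is a polynomial whose coefficients are smooth functions of $t\in(0,\ell)$.

Rotating the $v_a$, we may assume that $P(t_0)$ is diagonal at some $t_0\in(0,\ell)$. By uniqueness for ordinary differential equations, $P=\diag(\cot\psi_a)$ on $(0,\ell)$, with $\psi_a\in(0,\pi)$. All diagonal entries solve the same scalar equation $x'=p_t(x)$, and this proves the last claim. Changing the orthonormal basis $(w_a)$, we can arrange that $S=\diag(\sin\psi_a)$ and $C=\diag(\cos\psi_a)$ at $t_0$. Since $E$ is diagonal, $C$ and $S$ remain diagonal by \eqref{CS}, so these formulas hold for all $t$ and $\psi_a'=-E_{aa}$. The functions $\psi_a$ extend smoothly to $[0,\ell]$ because $C$ and $S$ do, and \eqref{ODE} follows from \eqref{Eform}. Finally, reversing $\sigma$ and replacing $w_a$ with $-w_a$ changes $(\psi_a,\mu)$ into $(\pi-\psi_a,-\mu)$.
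\end{proof}

At an endpoint of $\sigma$, the isotropy algebra is spanned by the elements $Z_a=w_a-\varepsilon_av_a$ for which $\varepsilon_a=\cos\psi_a$ equals $\pm1$ at that endpoint. The derivative of $Z_a$ along $\sigma$ has length $|\psi_a'|$ there. The isotropy group is transitive on the unit sphere of the normal space to the singular orbit, and there are two possibilities.

\smallskip
\noindent\emph{Type I: the isotropy algebra has dimension one.} Say that it is spanned by $Z_1$. Then $Z_1$ rotates the normal plane with angular speed $|\psi_1'|\neq0$. Equations \eqref{ODE} for $a=2,3$ give
\[
\mu\cos\psi_2+\varepsilon_1\kappa\cos\psi_3=0=\mu\cos\psi_3+\varepsilon_1\kappa\cos\psi_2
\]
at the endpoint. So either $\cos\psi_2=\cos\psi_3=0$, or $\kappa=\mu$ and $\cos\psi_3=-\varepsilon_1\cos\psi_2$. In both cases, \eqref{ODE} for $a=1$ becomes
\begin{equation}\label{speed}
\psi_1'=\kappa+\varepsilon_1\mu .
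\end{equation}

\noindent\emph{Type II: the isotropy algebra has dimension three.} The identity component of the isotropy group is the graph of an automorphism of $\SU(2)$, acting on the normal space $\R^4$ by the standard representation. The $Z_a$ are conjugate in it, so the three numbers $|\psi_a'|$ have a common value $\nu>0$. From \eqref{ODE}, we get $\kappa=\mu$ and $\varepsilon_1\varepsilon_2\varepsilon_3=-1$.

\smallskip

If $\sigma(\ell)$ has type I, the angle which reaches $0$ or $\pi$ must reach $\pi$, because $\kappa+\mu>0$. Its derivative $\kappa-\mu$ is then positive. Hence $\kappa\ge\mu$, with equality if and only if $\sigma(\ell)$ has type II.

Next, $\sigma(0)$ cannot have type II. Otherwise, relabelling the indices cyclically, we would have $\psi_1=\pi-\nu t+O(t^2)$ and $\psi_2-\psi_3=O(t^2)$, and \eqref{ODE} for $a=1$ would give $-\nu^3t^2=\frac12\kappa\nu^2t^2+O(t^3)$. So $\sigma(0)$ has type I, say with isotropy algebra spanned by $Z_1$. The value $\psi_1(0)=\pi$ would force $\kappa-\mu<0$ by \eqref{speed}. Therefore $\psi_1(0)=0$, and $Z_1=w_1-v_1$ rotates the normal plane with speed $\kappa+\mu$. It follows that
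\[
\gamma=\exp\Bigl(\frac{2\pi}{\kappa+\mu}\,(w_1-v_1)\Bigr)\in\G
\]
fixes $\sigma$ pointwise.

Suppose that $\kappa=\mu$. Then $\gamma^2=(-1,-1)$. This is the non-trivial central element of the connected isotropy group at the type II point $\sigma(\ell)$, so it maps $\sigma'(\ell)$ to $-\sigma'(\ell)$, a contradiction.

Suppose that $\kappa>\mu$. Then $\Ad(\gamma)$ acts on $\frs_+$ as a rotation $\varrho$ about $v_1$ through the angle $\pm2\pi\kappa/(\kappa+\mu)$, which is not a multiple of $\pi$. By \eqref{Fplus}, $\gamma$ acts on the span of the $e_a$ by the same matrix. It also preserves the span of the $w_a$, which is the graph of $P$. Hence $P$ commutes with $\varrho$, and $\psi_2\equiv\psi_3$. At the type I point $\sigma(\ell)$, we must then have $\psi_1=\pi$. As $\psi_2\in(0,\pi)$ at both endpoints, $\psi_1-\psi_2$ changes sign on $(0,\ell)$, contradicting Lemma \ref{LemODE}.

This completes the proofs of Proposition \ref{PropTwo} and Theorem \ref{ThmIsom}. \qed

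\section{Cohomogeneity at most one}\label{SecCoh}

If $\nabla$ is flat, then $N$ is a point, $S^3$ or $S^3\times S^3$ by Lemma \ref{LemFlat}. If $M=S^3\times K3$ as in Proposition \ref{PropTwo}, then $\coh(M)=4$ and none of the hypotheses in (1) and (2) of Theorem \ref{Main} holds. In this section we exclude these two situations, so that $\frs$ is zero or a copy of $\frsu(2)$ acting locally freely. Parts (1) and (2) of Theorem \ref{Main} follow at once from the next two results.

\begin{lemma}\label{LemDim}
We have $\dim\Isom(M,g)\le8-\coh(M)$ and $\dim\Aut(M,\f)\le7-\coh(M)$.
\end{lemma}
\begin{proof}
Every isotropy algebra in $\fri$ meets $\frs$ trivially, so it is Abelian. A principal one $\mathfrak k$ also meets the centre of $\fri$ trivially, as the action is effective. Thus $\mathfrak k$ embeds into $\frs$, and $\dim\mathfrak k\le1$. A non-zero $Z\in\mathfrak k$ acts trivially on the normal space to the orbit, and through $\ad(Z)$ on the tangent space, so its isotropy action has rank $2$. Since non-zero elements of $\mathfrak g_2\subset\mathfrak{so}(7)$ have rank at least $4$, $Z$ does not preserve $\f$.
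\end{proof}

\begin{proposition}\label{PropTop}
If $\coh(M)\le1$, then $\coh(M)=1$ and $N$ is diffeomorphic to $S^3\times S^2$ or to $S^3\times S^3$.
\end{proposition}
\begin{proof}
By \eqref{dims}, $k\le3$ and $m=\dim N\ge4$. The compact, simply connected manifold $N$ has non-zero Killing fields, so it is not Ricci-flat. If $T$ were zero, $f$ would be constant by \eqref{gradient} and the maximum principle, and $N$ would be Ricci-flat. Hence $T\neq0$, so $b_3(N)>0$ and $m\ge5$.

The identity component of $\Isom(N)$ is covered by $T^r$ or by $\SU(2)\times T^r$. An orbit $Q$ is a torus in the first case. In the second case, it fibres over a torus and the fibres are finite quotients of $\SU(2)$. Accordingly,
\begin{equation}\label{b1}
b_1(Q)=\dim Q\qquad\mbox{or}\qquad b_1(Q)=\dim Q-3 .
\end{equation}
In particular, $N$ is not an orbit, and $\coh(M)=1$. By \cite[Lemma 1.6]{GWZ}, $N$ is the union of the normal disc bundles of two singular orbits $Q_\pm$. These have codimension two, since the isotropy algebras are Abelian. By excision and the Thom isomorphism, the integral homology group $H_2(N,Q_+)$ is $\Z$ if $Q_-$ is orientable, and it is $\Z_2$ otherwise. Consider the exact sequence
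\[
H_2(Q_+)\longrightarrow H_2(N)\longrightarrow H_2(N,Q_+)\stackrel{\partial}{\longrightarrow}H_1(Q_+)\longrightarrow0,
\]
and the analogous one with $Q_+$ and $Q_-$ interchanged. They show that $b_1(Q_\pm)\le1$. By \eqref{b1}, we must have $\frs=\frsu(2)$ and $m\le6$.

If $m=5$, the $Q_\pm$ are finite quotients of $\SU(2)$. They are orientable, with $H_2(Q_\pm)=0$ and $H_1(Q_\pm)$ finite, whence $H_2(N)\cong\Z$. As $N$ is simply connected and spin, it is diffeomorphic to $S^3\times S^2$ by Smale's theorem \cite{Sm}.

If $m=6$, then $b_1(Q_\pm)=1$. This forces both $Q_\pm$ to be orientable and $\partial$ to be an isomorphism onto $H_1(Q_+)\cong\Z$. Both $Q_+$ and $N$ have zero Euler characteristic, because they carry nowhere vanishing vector fields. Poincar\'e duality on the $4$-manifold $Q_+$ then gives $H_2(Q_+)=0$. Thus $N$ is $2$-connected with $b_3(N)=2$, and it is diffeomorphic to $S^3\times S^3$ by \cite{Sm,Wall}.
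\end{proof}

\begin{corollary}\label{CorBHE}
If $\coh(M)=1$, then the holonomy of $\nabla$ on $N\times T^k$ is contained in $\SU(2)$, and the metric on $N\times T^{k-1}$ is BHE for a suitable complex structure.
\end{corollary}
\begin{proof}
We claim that $\dim\frp_+=3$. For $k=2$, this follows from \eqref{dims}. For $k=1$, we have $b_2(M)=0$, so $\fri=\frp_++\frp_-$ by Proposition \ref{PropSplit}. If $\frp_+$ were spanned by the generator of $T^1$, then $\fri=\frp_-$ would have dimension at most $5$, while the principal orbits have dimension $6$. This proves the claim, and the statement on the holonomy.

We use the notation of Section \ref{SubThree}, with $v_3$ generating the last circle factor. Then $\kappa=0$ and $F_3=0$. As $\cL_{v_1}$ and $\cL_{v_2}$ commute on $\Pi$, both $F_1^+$ and $F_2^+$ are multiples of the fundamental form of a parallel complex structure $J$ on $\cH$. Setting $Jv_1=v_2$, we obtain a parallel almost complex structure on $N\times T^{k-1}$. By \eqref{Tdec}, $T$ has no component of type $(3,0)$. Hence $J$ is integrable and $\nabla$ is its Bismut connection, which has closed torsion and holonomy in $\SU(2)$.
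\end{proof}

\section{Non-compact homogeneous spaces}\label{SecHom}

The next local statement is an instance of the evolution formula for the generalized scalar curvature \cite{Str1}. We give a direct proof.

\begin{lemma}\label{LemRic}
If a strong $\G_2T$-structure has constant $\Scal$ and constant $|T|$, then $\Ric=\frac14T^2$.
\end{lemma}
\begin{proof}
Let $h=\Ric-\frac14T^2$, which has constant trace. By \eqref{soliton}, $\cL_\theta g=-2h$ and $\cL_\theta T=-d\delta T$. Differentiating the constants $\Scal$ and $|T|^2$ along $\theta$ by means of the usual variation formulas, we get
\[
g(h,\Ric)=\dv\dv h,\qquad g(h,T^2)=2\la d\delta T,T\ra .
\]
On the other hand, $\dv\Ric=0$, while $dT=0$ and $d|T|^2=0$ imply $(\dv T^2)(X)=-2\la\delta T,\iota_XT\ra$. Therefore $\dv\dv h=\frac12\la d\delta T,T\ra-\frac12|\delta T|^2$, and
\[
\|h\|^2=g(h,\Ric)-\tfrac14\,g(h,T^2)=-\tfrac12|\delta T|^2 .\qedhere
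\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHom}]
The metric is complete, and $\Ric=\frac14T^2\ge0$ by Lemma \ref{LemRic}. By \cite{CG}, the universal cover splits as $N\times\R^k$, where $N$ contains no line. The factor $N$ is homogeneous, and every non-compact homogeneous Riemannian manifold contains a line. Thus $N$ is compact. As in Lemma \ref{LemRed}, $\iota_XT=0$ for $X\in\R^k$, and $\f$ descends to $N\times T^k$. By (1) of Theorem \ref{Main}, $\nabla$ is flat, and Lemma \ref{LemFlat} applies.
\end{proof}

\section{Optimality of the bounds}\label{SecEx}

Let $L=\SU(2)^m$, $m=2,3$, with the bi-invariant metric $\la\cdot,\cdot\ra$ which is $k_l>0$ times the unit round metric on the $l$-th factor. Let $T_L$ be the closed $3$-form for which left-invariant vector fields are $\nabla^+$-parallel and right-invariant ones are $\nabla^-$-parallel. Both connections are flat.

We view $\SU(2)$ as the set of unit quaternions $z+\mathbf jz'$, with $z,z'\in\C$. Let $A$ be a torus of dimension $m-1$, with Lie algebra $\fra$, acting on the coordinates $(z,z')$ of the $l$-th factor with integral weights $(\alpha_l,\beta_l)$. An element $\xi\in\fra$ generates the vector field $\xi^++\xi^-$, where $\xi^+$ is left-invariant with components $\frac12(\alpha_l+\beta_l)(\xi)\,\mathbf i$, and $\xi^-$ is right-invariant with components $\frac12(\alpha_l-\beta_l)(\xi)\,\mathbf i$. We assume that the action is free and that
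\begin{equation}\label{cond}
\sum_lk_l\,\alpha_l\beta_l=0\ \mbox{ in }S^2\fra^*,\qquad\sum_l(\alpha_l+\beta_l)=0,\qquad\alpha_1=\beta_1 .
\end{equation}
The first condition says that $\la\xi^+,\eta^+\ra=\la\xi^-,\eta^-\ra$ for all $\xi,\eta\in\fra$. It is the anomaly cancellation condition of \cite{Wit}, and the construction below is a special case of the reduction procedure of \cite{BCG}. We include the verification.

\begin{proposition}\label{PropQuot}
The $(2m+1)$-manifold $Q=L/A$ has a metric connection with closed skew-symmetric torsion and a parallel $\SU(m)$-structure. Its isometry group has dimension at least $m+3$, and a subgroup of dimension $m+2$ preserves the $\SU(m)$-structure.
\end{proposition}
\begin{proof}
Let $\cE_\pm$ be the orthogonal complement of $\{\xi^\pm\mid\xi\in\fra\}$. This distribution is $A$-invariant and $\nabla^\pm$-parallel. It is complementary to the orbits, as $|\xi^++\xi^-|^2=2\la\xi^\pm,\xi^++\xi^-\ra$. Denote by $X_\pm\in\cE_\pm$ the lifts of a vector field $X$ on $Q$. At each point, $X_+-\xi^+=X_-+\xi^-$ for some $\xi\in\fra$, whence $|X_+|=|X_-|$. This defines a metric on $Q$, together with two metric connections given by
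\[
(\overline\nabla{}^\pm_XY)_\pm=\nabla^\pm_{X_\mp}Y_\pm .
\]
By \eqref{bracket}, $\overline\nabla{}^+_XY-\overline\nabla{}^-_YX=[X,Y]$. So the torsion of $\overline\nabla{}^+$ is $\overline T(X,Y)=\overline\nabla{}^-_YX-\overline\nabla{}^+_YX$. It follows that $\overline T$ is totally skew-symmetric and that $\overline\nabla{}^-$ has torsion $-\overline T$.

At a point of $L$, define $\xi,\eta\in\fra$ by
\[
[X_-,Y_-]-[X,Y]_-=\xi^++\xi^-,\qquad[Z_+,U_+]-[Z,U]_+=\eta^++\eta^- .
\]
For an $A$-invariant vector field $V$ and $\zeta\in\fra$, we have $\nabla^\pm_{\zeta^++\zeta^-}V=\pm T_L(\zeta^\pm,V)$ by \eqref{Lie}. Using the flatness of $\nabla^\pm$ and $d\zeta^\pm=\pm\iota_{\zeta^\pm}T_L$, we obtain
\begin{align*}
\overline R{}^+(X,Y,Z,U)&=T_L(\xi^+,Z_+,U_+)=-\la\xi^+,\eta^++\eta^-\ra,\\
\overline R{}^-(Z,U,X,Y)&=-T_L(\eta^-,X_-,Y_-)=-\la\eta^-,\xi^++\xi^-\ra .
\end{align*}
These expressions coincide, so $d\overline T=0$ by \eqref{pair}.

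The distribution $\cE_+$ is left-invariant, with fibre $\C^m\oplus\R$, where $\C^m$ is the sum of the root planes. An element $\xi\in\fra$ acts on left-invariant tensors through $\ad(\xi^+)$, which has weights $\alpha_l+\beta_l$ on $\C^m$ and lies in $\frsu(m)$ by \eqref{cond}. Hence every $\SU(m)$-invariant tensor on $\C^m\oplus\R$ descends to a $\overline\nabla{}^+$-parallel tensor on $Q$.

Finally, consider the group $\SU(2)\times T^{2m-1}$, where $\SU(2)$ acts on the first factor of $L$ from the left, one circle acts on it from the right, and two circles act on each of the other factors from both sides. As $\alpha_1=\beta_1$, this group preserves all the fields $\xi^\pm$, and it acts isometrically on $Q$. The kernel of the infinitesimal action is $\fra$, because $\SU(2)$ has three-dimensional orbits in $L$ and the torus acts locally freely at generic points. The group acts on the fibre of $\cE_+$ through $\mathrm U(m)$, so a subgroup of codimension one preserves the parallel tensors above.
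\end{proof}

\begin{proof}[Proof of $(3)$ of Theorem \ref{Main}]
Take $m=2$, the weights $(\alpha_1,\beta_1,\alpha_2,\beta_2)=(1,1,1,-3)$ and $(k_1,k_2)=(3,1)$. The circle acts freely and \eqref{cond} holds. The quotient $Q$ is simply connected and spin with $H_2(Q)\cong\Z$, so it is diffeomorphic to $S^3\times S^2$ \cite{Sm}. Every $\SU(2)$-invariant definite $3$-form on $\C^2\oplus\R\oplus\R^2$ inducing the given metric defines a strong $\G_2T$-structure on $M=Q\times T^2$, with $\dim\Aut(M,\f)\ge6$ and $\dim\Isom(M,g)\ge7$. By Lemma \ref{LemFlat}, $\nabla$ is not flat. By Lemma \ref{LemDim} and Proposition \ref{PropTop}, equality holds in both estimates and $\coh(M)=1$.

Take now $m=3$ and a basis $x,y$ of the weight lattice of $A=T^2$. For an integer $r\ge1$, let $q=4r-1$, $(k_1,k_2,k_3)=\bigl(2r-1,\frac1q,\frac1{q+2}\bigr)$ and
\begin{align*}
\alpha_1&=x,&\alpha_2&=y+rx,&\alpha_3&=y+(r-1)x,\\
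\beta_1&=x,&\beta_2&=q(y-rx),&\beta_3&=-(q+2)\bigl(y-(r-1)x\bigr).
\end{align*}
A direct computation gives \eqref{cond}. If an element of $A$ has a fixed point, the character $x$ is trivial on it, and the value of the character $y$ is both a $q$-th and a $(q+2)$-th root of unity. As $q$ is odd, the action is free. The quotient $M_r$ is a simply connected $7$-manifold with $b_2=2$. Since $\SU(3)\subset\G_2$, it has a strong $\G_2T$-structure with $\dim\Aut\ge5$ and $\dim\Isom\ge6$. By part (2) of Theorem \ref{Main}, equality holds in both estimates and $\coh(M_r)\ge2$. Lemma \ref{LemDim} then gives $\coh(M_r)=2$.

In the spectral sequence of $L\to M_r\to BA$, the generators of $H^3(L;\Z)$ transgress to the classes $\alpha_l\beta_l$. Thus $H^4(M_r;\Z)\cong\Z$ is generated by $xy$, and $x^2=y^2=0$. The tangent bundle is stably isomorphic to $L\times_A\C^6$, so
\[
p_1(M_r)=\sum_l(\alpha_l^2+\beta_l^2)=-16r(4r^2-2r-1)\,xy .
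\]
Therefore, the manifolds $M_r$ are pairwise non-diffeomorphic.
\end{proof}

\begin{corollary}
Each of the four manifolds in $(2)$ of Theorem \ref{Main} admits a solution to the twisted $\G_2$ equation with $\coh(M)\le1$.
\end{corollary}
\begin{proof}
This is clear for $T^7$, and it is proved in \cite[Sect.~6]{FMR} for $S^3\times T^4$ and $S^3\times S^3\times S^1$. For the product $Q\times T^2$ above, we have $\dim\frp_+=3$. In the notation of Section \ref{SubThree}, let $v_1,v_2$ generate $T^2$, so that $\kappa=0$ and $F_1=F_2=0$. Rotating the frame $(\phi_a)$ of $\Pi$ yields another parallel $\G_2$-structure with the same metric, so we may assume that $F_3^+$ is a constant multiple of $\phi_1$. Then $\la T,\f\ra=0$, which is equivalent to $d\f\W\f=0$. Moreover, the vertical part of $\theta=-\star(T\W\f)$ is a constant multiple of the closed form $v^2$, and the horizontal part is $df$. Hence $d\theta=0$.
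\end{proof}

\end{document}
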